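\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Mb}{\overline{M}_4}
\newcommand{\MG}{\overline{M}_4^{GIT}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Birational models of the genus $4$ ball quotient]{The birational geometry of Kondo's ball quotient for genus four curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
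Casalaina-Martin, Jensen and Laza identified the GIT quotient of the Chow variety of canonical genus four curves with the model of Kondo's ball quotient defined by automorphic forms with poles along the hyperelliptic divisor. We extend their theorem to all pairs of pole orders along the hyperelliptic and theta null divisors. There are seven walls and fourteen chambers, and one explicit blow-up resolves all the period maps. We also allow poles along the nodal divisor, where Looijenga's hypotheses fail. This determines the effective and movable cones of Kondo's space, and joins the GIT quotient to the Satake compactification through three more walls.
\end{abstract}

\maketitle

\section*{Introduction}
By a theorem of Kondo \cite{Kon}, the moduli space of genus four curves is birational to a ball quotient $X=\calB_9/\Gamma$. Three Heegner divisors $H_n$, $H_v$ and $H_h$ account for the nodal curves, the curves with a vanishing theta null, and the hyperelliptic curves. The main theorem of Casalaina-Martin--Jensen--Laza \cite[Thm.~6.2]{CJL1} compares the Baily--Borel compactification $X^*$ with the GIT quotient $\MG$ of the Chow variety of canonical curves. The latter is the $\Proj$ of the ring of automorphic forms with poles along $H_h$, and it arises from $X^*$ by a small blow-up followed by the contraction of $H_h$.

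In this paper we let the poles vary. For rational $x,y,z\ge 0$, let $R(x,y,z)$ be the graded ring whose elements of degree $k$ are the forms of weight $k$ with poles of order at most $kx$, $ky$, $kz$ along the hyperplanes over $H_n$, $H_v$, $H_h$. Put $X(x,y,z)=\Proj R(x,y,z)$. A relation coming from Borcherds' form reduces us to $xyz=0$, and up to scaling these triples account for all big divisor classes on $X^*$. In this notation $X^*=X(0,0,0)$ and $\MG=X(0,0,1)$.

Our main result (Theorem \ref{main}) extends the theorem of \cite{CJL1} to the whole quadrant $x=0$. Every ring $R(0,y,z)$ is finitely generated, and all the maps $X^*\dashrightarrow X(0,y,z)$ are resolved by one blow-up of the toroidal compactification along Shimura subvarieties. The walls are exactly the lines
\begin{equation}\tag{$*$}\label{walls}
y=1,\quad 3y=1,\quad 9y=1,\quad z=1,\quad y+z=1,\quad 3y+z=1,\quad 9y+z=1.
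\end{equation}
Crossing a wall replaces Shimura subvarieties of codimension $d$ by varieties of dimension $d-1$.

Two parts of this quadrant were known. The region $z\ge1$ gives the last steps of the Hassett--Keel program, constructed by GIT in \cite{Fed,CJL2}; that program was completed by Ascher--DeVleming--Liu--Wang \cite{ADLW}. The closest earlier result is due to Ascher--DeVleming--Luo--Liu--Zhao \cite{ADLLZ}, who identify the models on the ray $z=8y$ with K-moduli spaces of $(3,3)$-curves. Together these meet eight of the fourteen chambers. The walls found in those papers by stability computations come out here from counting roots in $D_4$, $E_6$ and $E_8$.

The nodal divisor behaves differently, since Looijenga's theory \cite{Loo} does not apply to it. We prove that a form of weight $k$ which is holomorphic along any one of the three divisors has poles of order at most $k$ along the other two (Theorem \ref{polebound}). It follows that the effective cone of $X^*$ is a cone over a triangle and the movable cone is a cone over a hexagon. We then determine the models $X(x,0,z)$ for $z\ge\min(1,10x)$. For $z=1$ they lead from $\MG$ to the Satake compactification of $M_4$, with walls at $x=\frac1{10},\frac14,1$. We also prove finite generation on an explicit neighborhood of $(0,0,0)$. We do not prove it for all triples: for $x>0$ and $z<1$, outside these two regions, the question is left open.

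Interpolating between GIT and Baily--Borel models by varying the pole order is the idea of Laza--O'Grady \cite{LO}; a two parameter version for quartic $K3$ surfaces is in \cite{ADL}. Our use of Poincar\'e series follows Looijenga \cite{Loo}. Bounding poles by the weights of leading coefficients also goes back to his work, and is developed by Wang--Williams \cite{WW}.

\subsection*{Outline}
Section \ref{sectprelim} recalls the ball quotient model and lists the intersections of the theta null and hyperelliptic hyperplanes. In section \ref{sectforms} we compute a Zariski decomposition for every $(0,y,z)$, by passing to a cover on which each component of the arrangement is smooth. Section \ref{sectcones} treats the cones of divisors, and section \ref{sectnodal} the models with poles along $H_n$. The main theorem and the comparison with GIT and K-moduli are in section \ref{sectmain}.

\subsection*{Notation and conventions}
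The ground field is $\bC$, and divisor classes have rational coefficients. We write $\calM_g$ for the moduli stack and $M_g$ for its coarse space; $\lambda$, $\delta_i$, $\psi$ are the usual classes on the stack. The theta null divisor is $\Theta\subset M_4$. The Satake and perfect cone compactifications of $M_4$ are the normalizations of the closures of the Jacobian locus. A \emph{flat} of an arrangement in the ball is a nonempty intersection of its hyperplanes, the ball itself included. We pass freely to Veronese subrings.

\section{Preliminaries on the ball quotient model}\label{sectprelim}
Here we fix the dictionary between automorphic forms and divisors on the moduli space of curves, and collect the lattice theory that we need.

\subsection{Kondo's space and the GIT quotient}
Let $T$ be Kondo's lattice, a module of rank $10$ over the Eisenstein integers $\calE$. The space $V=T\otimes_\calE\bC$ has a Hermitian form $\langle\ ,\ \rangle$ of signature $(1,9)$. The ball $\calB_9$ is the projectivization of the cone $V_+$ of positive vectors, and we regard $\Gamma$ as a group of isometries of $T$. The discriminant arrangement is $\calH=\calH_n\cup\calH_v\cup\calH_h$. We write $\ell$ for the class of the automorphic line bundle of weight one.

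\begin{theorem}[\cite{Kon}, {\cite[\S\S5--6]{CJL1}}]\label{known}
\begin{itemize}
\item[i)] The complement of $H_n\cup H_v\cup H_h$ in $X$ is isomorphic to $M_4\setminus\Theta$. The three divisors are the birational transforms of $\Delta_0$, of $\Theta$, and of the exceptional divisor of the blow-up of $M_4$ along the hyperelliptic locus (see also \cite[Thm.~2]{DH}). The map $\calB_9\to X$ ramifies over them to orders $3$, $2$, $6$.
\item[ii)] One has $51\ell=H_n+\frac92H_v+14H_h$ (see also \cite[Thm.~1.2]{ADLLZ}).
\item[iii)] The space $\MG$ is the $\Proj$ of the ring of forms with poles along $\calH_h$. There is a small morphism $\widehat M_4\to X^*$ replacing one cusp by a rational curve, and a morphism $\widehat M_4\to\MG$. The latter contracts the strict transform $\widehat H_h$ to a point, is an isomorphism elsewhere, and does not contract the rational curve.
\end{itemize}
\end{theorem}

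\subsection{Automorphic forms with poles}
A \emph{form of weight $k$} is a $\Gamma$-invariant meromorphic function on $V_+$, homogeneous of degree $-k$ and holomorphic off $\calH$. Orders along hyperplanes are measured on $V_+$. Put $D_n=\frac13H_n$, $D_v=\frac12H_v$ and $D_h=\frac16H_h$. The cusps are isolated points of the normal variety $X^*$, so $R(x,y,z)$ is the section ring of
$$D(x,y,z)=\ell+xD_n+yD_v+zD_h$$
on $X^*$. Theorem \ref{known}(ii) becomes
\begin{equation}\label{borcherds}
17\ell=D_n+3D_v+28D_h .
\end{equation}
Thus every $D(x,y,z)$ is a positive multiple of one with $xyz=0$.

Let $e$ be the class of the exceptional divisor of the blow-up of the stack $\calM_4$ along the hyperelliptic locus. The hyperelliptic involution acts by $-1$ on the normal plane, so $H_h=2e$. Hence $\delta_0=3D_n$ and $e=3D_h$.

\begin{lemma}\label{classes}
In $\calM_4$, the divisor $\Theta$ is smooth at non-hyperelliptic curves and has ten smooth, pairwise transversal branches along the hyperelliptic locus. Each even theta constant vanishes to order two along its branch. On $X^*$,
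\begin{equation}\label{dict}
3D(x,y,z)=(9+51y)\lambda-(1-x+6y)\delta_0-(1-z+15y)e .
\end{equation}
\end{lemma}
\begin{proof}
A vanishing theta null $\eta$ gives a smooth branch of $\Theta$, whose conormal direction is the Wronskian of the pencil $|\eta|$ \cite{Nag}. A non-hyperelliptic curve has at most one such $\eta$. The curve $w^2=\prod_{i=1}^{10}(t-t_i)$ has ten, with Wronskians $(t-t_i)\,dt^2/w$. This proves the first claim.

Away from $\Delta_1\cup\Delta_2$, the class of $\Theta$ is $34\lambda-4\delta_0$ \cite[Prop.~1.1]{CJL1}. The product of the $136$ even theta constants has weight $68$, which gives the second claim. It also follows that $H_v=34\lambda-4\delta_0-10e$. Now \eqref{borcherds} yields $3\ell=9\lambda-\delta_0-e$, and hence \eqref{dict}.
\end{proof}

\subsection{The arithmetic of the arrangement}
We use the description in \cite[\S5.2]{CJL1}. The lattice $T$ is the orthogonal complement of a primitive sublattice $Q=A_2\oplus E_6$ of $\Lambda=E_8^{\oplus3}\oplus U^{\oplus2}$, and the $\calE$-module structure extends to $\Lambda$. The hyperplanes of $\calH_n$, $\calH_v$, $\calH_h$ are orthogonal to the primitive $\calE$-sublattices containing $Q$ of types
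$$A_2\oplus A_2\oplus E_6,\qquad D_4\oplus E_6,\qquad A_2\oplus E_8$$
respectively. In a definite $\calE$-lattice, every irreducible component of the root sublattice is an $\calE$-submodule of type $A_2$, $D_4$, $E_6$ or $E_8$.

Put $\calA=\calH_v\cup\calH_h$ and $(n_0,n_1,n_2,n_3)=(0,1,3,9)$.

\begin{lemma}\label{flats}
\begin{itemize}
\item[i)] Every flat of $\calA$ has a type $(i,j)$, with $0\le i\le3$ and $0\le j\le1$. It has codimension $i+j$, and lies on $n_i$ hyperplanes of $\calH_v$ and $j$ hyperplanes of $\calH_h$. All types occur.
\item[ii)] A hyperplane of $\calH_h$ is orthogonal to every other hyperplane of $\calH$ that it meets.
\item[iii)] Let $I\subset V$ be the isotropic line of a cusp. The normal vectors of the hyperplanes of $\calA$ through the cusp span a subspace of dimension at most $4$ in the $8$-dimensional space $I^\perp/I$.
\end{itemize}
\end{lemma}
\begin{proof}
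Consider the roots of $\Lambda$ orthogonal to a point $p\in\calB_9$. Let $Q_2$ and $Q_6$ be the components containing the summands $A_2$ and $E_6$ of $Q$. They are distinct, since otherwise $Q$ would have index three in a copy of $E_8$.

There is one hyperplane of $\calH_h$ through $p$ if $Q_6=E_8$, and none if $Q_6=E_6$. All other hyperplanes through $p$ come from other components. This proves (ii).

Let $Q_2$ have rank $2+2i$. For $i=0,1,2,3$, it has $0,18,54,162$ roots that are neither in $A_2$ nor orthogonal to it. Each of them generates with $A_2$, over $\calE$, a copy of $D_4$ containing $18$ such roots. The lattice $D_4\oplus E_6$ has no proper even overlattice, so these copies correspond to the $n_i$ hyperplanes of $\calH_v$ through $p$. Together with $A_2$ they span $Q_2\otimes\bQ$. This gives the numbers in (i).

At a cusp, let $J\subset T$ be the corresponding isotropic plane and take $J^\perp$ in $\Lambda$. The roots defining hyperplanes of $\calA$ through the cusp map to the components of $J^\perp/J$ that contain $A_2$ and $E_6$. These have total rank at most $16$, and $Q$ has rank $8$. This proves (iii).

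Finally, there is a cusp with $J^\perp/J\cong E_8^{\oplus3}$ and with $A_2$, $E_6$ in different summands \cite[proof of Thm.~5.9]{CJL1}. As $Q$ is primitive in this quotient, $J^\perp\to J^\perp/J$ has an $\calE$-linear splitting whose image contains $Q$. So there is a flat of type $(3,1)$. Intersecting its hyperplanes one at a time gives all the other types.
\end{proof}

\section{Poles along the theta null and hyperelliptic arrangements}\label{sectforms}
Give a hyperplane $H$ the weight $a_H=x$, $y$ or $z$ according as it belongs to $\calH_n$, $\calH_v$ or $\calH_h$. For a flat or a point $L$, set $a_L=\sum_{H\supset L}a_H$. We show that for $x=0$ the true pole order along $L$ is $\min(1,a_L)$.

\subsection{A finite cover}\label{cover}
Let $\Gamma'\subset\Gamma$ be a neat principal congruence subgroup of large level $m$, and put $X'=\calB_9/\Gamma'$. The primitive normal vectors of the hyperplanes of $\calH$ have bounded norm. If two such vectors $r,r'$ define hyperplanes that meet, they span a definite lattice, so $r-r'$ also has bounded norm. If moreover $r\equiv r'\pmod m$, then $r=r'$. Thus the hyperplanes in one $\Gamma'$-orbit are disjoint, and the stabilizer of a flat fixes its normal vectors.

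Let $\overline X'$ be the toroidal compactification \cite{AMRT}. It is smooth, and its boundary is a disjoint union of abelian varieties $B$ with anti-ample normal bundle. The bundle $\ell$ extends to a semiample line bundle, trivial on each $B$. A neighborhood of $B$ is a disc bundle over $B$. There, the closures of the hyperplanes are preimages of translates of abelian subvarieties of codimension one.

It follows that each $\Gamma'$-orbit $o$ of hyperplanes gives a smooth irreducible divisor $D_o\subset\overline X'$. These divisors locally form a linear arrangement transversal to the boundary. If $r$ is a normal vector, the linear form $\langle\ ,r\rangle$ is a local section of $\ell^{-1}$ defining $D_o$, also at the boundary. Therefore
\begin{equation}\label{normal}
(\ell+D_o)|_{D_o}\ \text{ is trivial.}
\end{equation}

For $k>20$, the Poincar\'e series
$$\Phi_o(v)=\sum_{r'\in\Gamma'r}\langle v,r'\rangle^{-k}$$
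converges, because $O(t^{20})$ terms have $|\langle v,r'\rangle|\le t$, locally uniformly in $v$. It is a form of weight $k$ for $\Gamma'$ with poles only along $o$. Near the hyperplane $r^\perp$ it equals $\langle v,r\rangle^{-k}$ times a unit.

\begin{proposition}\label{embed}
Let $x,y,z$ be arbitrary. For $k$ sufficiently divisible, the forms of weight $k$ in $R(x,y,z)$ embed the open subset $\{p\in X: a_p<1\}$.
\end{proposition}
\begin{proof}
We work first with $\Gamma'$. Given $p$, take the product $\Phi$ of suitable powers of the $\Phi_o$, over the orbits through $p$, so that $\Phi$ has weight $ka_p$ and a pole of order $ka_H$ along each $H\ni p$. The forms $\Phi f$, with $f$ holomorphic of weight $k(1-a_p)>0$, obey the pole bounds and have no base point at $p$. Their ratios give the Baily--Borel embedding. Thus the rational map is regular at $p$, and its inverse is regular at the image of $p$. Now take invariants under the finite group $\Gamma/\Gamma'$.
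\end{proof}

\subsection{Bounds on the poles}
Let $\pi:W'\to\overline X'$ be the blow-up of the closures of all flats of $\calA$ of codimension at least two, in order of increasing dimension. For each proper flat $L$ in $X'$ there is a divisor $E_L\subset W'$; for a hyperplane it is the strict transform. We have $\pi^*D_o=\sum_{L\subset D_o}E_L$. The divisors $E_L$ through any point of $W'$ correspond to a chain of flats \cite{DP}.

\begin{lemma}\label{koecher}
Let $F\ne0$ be a form of weight $k$ for $\Gamma'$, with poles only along $\calA$. Then $k\ge0$, and $F$ has no pole along the toroidal boundary. Its pole order along $E_L$ is at most $k$. If equality holds, its leading term along $L$ depends only on the normal variables.
\end{lemma}
\begin{proof}
We first claim that a nonzero form on a flat $L$ of $\calA$, with poles only along smaller flats of $\calA$, has weight $\ge0$, and is constant if the weight is zero. For holomorphic forms this follows from the Baily--Borel theory, since $\dim L\ge5$. Suppose a form of weight $j$ has a pole of order $q>0$ along a hyperplane of $L$. Its leading coefficient is then a nonzero form of weight $j-q$ on that smaller flat. By induction $j\ge q>0$, proving the claim.

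Write $V=V_L\oplus V_L^\perp$, where $V_L$ is the span of $L$, and expand $F(v+n)$ in terms homogeneous in $n\in V_L^\perp$. If the pole order along $E_L$ is $q$, the first term has degree $-q$ in $n$. For general fixed $n$ it is a nonzero form of weight $k-q$ on $L$, with poles along smaller flats. The claim gives the statements about $E_L$.

Let $q$ be the order of vanishing of $F$ along a boundary component $B$. The leading coefficient is a rational section of the $q$-th power of the ample conormal bundle of $B$. By Lemma \ref{flats}(iii), its polar divisor is invariant under an abelian subvariety of dimension at least $4$. On a general translate of that subvariety it is regular and nonzero. Hence $q\ge0$.
\end{proof}

\subsection{The Zariski decomposition}
For $x=0$, define on $W'$
$$P(y,z)=\ell+\sum_L\min(1,a_L)\,E_L .$$

\begin{proposition}\label{zariski}
The divisor $P(y,z)$ is semiample, and $R(0,y,z)$ is the ring of $\Gamma/\Gamma'$-invariants in its section ring.
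\end{proposition}
\begin{proof}
A form of weight $k$ with poles of order at most $ka_H$ has a pole of order at most $ka_L$ along $E_L$. By Lemma \ref{koecher} it is a section of $kP(y,z)$. The converse is clear, so the second statement holds.

Next, $\ell+D_o$ is semiample for each orbit $o$ in $\calA$. Indeed, $\Phi_o$ is a section of a multiple of it, by Lemma \ref{koecher}. This section does not vanish identically on $D_o$, so by \eqref{normal} it vanishes nowhere on $D_o$. Away from $D_o$ we use that $\ell$ is semiample. Taking convex combinations, we see that
$$P_t=\ell+\sum_o t_o\,\pi^*D_o$$
is semiample for all rational $t_o\ge0$ with $\sum t_o\le1$. If also $t_o\le a_o$ for all $o$, where $a_o$ is the weight of the hyperplanes in $o$, then $P(y,z)-P_t$ is an effective combination of the $E_L$.

Fix $w\in W'$, and let $L_1\supset\dots\supset L_r$ be the flats with $w\in E_{L_i}$. List the orbits containing $L_r$ so that, for each $i$, those containing $L_i$ form an initial segment. Going through the list, let $t_o$ be the smaller of $a_o$ and one minus the sum of the earlier values. Put $t_o=0$ for all other orbits. Then
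$$\sum_{D_o\supset L_i}t_o=\min(1,a_{L_i})\qquad(1\le i\le r).$$
So the support of $P(y,z)-P_t$ misses $w$, and $w$ is not in the stable base locus of $P(y,z)$.
\end{proof}

\section{The effective and movable cones}\label{sectcones}
Lemma \ref{koecher} is false for the full arrangement: by \eqref{borcherds} there are forms of negative weight with poles along $\calH$. In this section we show that the bound along the hyperplanes survives as soon as one of the three divisors is free of poles. The new input is an estimate for multiplicities along the hyperelliptic locus.

\subsection{Bitangents of genus three curves}
Let $\calS$ be the moduli stack of triples $(C,\eta,p)$, where $C$ is smooth of genus $3$, $\eta$ is an odd theta characteristic taken up to isomorphism, and $p$ is a zero of its section $\sigma_\eta$. The map $\calS\to\calM_3$ is finite of degree $56$. It is \'etale over the hyperelliptic curves, where $\eta$ is a sum of two distinct Weierstrass points. The rest of $\calS$ is parameterized by the smooth quartics $t_0^2\,l(t_0,t_1)^2+t_2\,c(t_0,t_1,t_2)$, with $l$ linear and $c$ cubic. Thus $\calS$ is smooth and irreducible.

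Let $S\subset\calM_{3,1}$ be its image, and let $Z\subset\calM_{3,1}$ be the locus of Weierstrass points of hyperelliptic curves. Then $S$ has seven smooth branches along $Z$.

\begin{lemma}\label{bitangent}
The class of $S$ is $7\lambda+14\psi$. If a nonzero section of $a\lambda+b\psi$ on $\calS$ vanishes to order at least $\mu$ along the hyperelliptic divisor, then $9\mu\le a+\frac72b$.
\end{lemma}
\begin{proof}
Let $f$ be the universal curve over $\calM_3$. Grothendieck--Riemann--Roch gives $c_1(Rf_*\eta)=-\lambda/2$, so $c_1(f_*\eta)=-\lambda/4$ by duality. The zero locus of $\sigma_\eta$ therefore has class $\lambda/4+\psi/2$. Summing over the $28$ characteristics gives the class of $S$.

Since $f_*\psi^2=12\lambda$, we get $f_*(\psi\cdot S)=196\lambda$. The divisor of the given section thus pushes forward to $(56a+196b)\lambda$. This pushforward contains the hyperelliptic divisor, of class $9\lambda$, with multiplicity at least $56\mu$. No negative multiple of $\lambda$ is effective on $\calM_3$, as the Satake boundary has codimension two. The inequality follows.
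\end{proof}

\subsection{Multiplicities along the hyperelliptic locus}
The boundary of the Satake compactification of $M_4$ also has codimension two. Hence a nonzero section $s$ of $a\lambda$ on $\calM_4$ has $a\ge0$ and extends to $\overline\calM_4$. Let $b_i\ge0$ be its order along $\delta_i$, and $\mu\ge0$ its multiplicity along the hyperelliptic locus.

\begin{proposition}\label{mult}
One has $9\mu\le a+14b_0$. If $s$ does not vanish identically on $\Theta$, then $15\mu\le4a$.
\end{proposition}
\begin{proof}
The closure of the hyperelliptic locus is smooth, and it meets $\calM_{1,1}\times\calM_{3,1}\subset\Delta_1$ transversally in $\calM_{1,1}\times Z$ \cite{CH}. Fix a general elliptic tail. The leading coefficient of $s$ along $\delta_1$ is a section of $a\lambda+b_1\psi$ on $\calM_{3,1}$, with multiplicity at least $\mu$ along $Z$. Suppose it vanishes to order $j$ on $S$. The degree on a fiber of $f$ shows that $b_1\ge14j$. Dividing by the equation of $S$ and applying Lemma \ref{bitangent}, we get
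$$9(\mu-7j)\le(a-7j)+\tfrac72(b_1-14j)\le a+4b_1-63j .$$
So $9\mu\le a+4b_1$, and the first inequality will follow from $2b_1\le7b_0$.

To prove the latter, glue two moving points of a general genus $3$ curve $C$. On the symmetric square $C^{(2)}$, let $\xi$ be the class of $p+C$ and $\vartheta$ the theta class, so that $\xi^2=1$, $\xi\vartheta=3$ and $\vartheta^2=6$. The classes $\lambda$, $-\delta_0$ and $\delta_1$ pull back to $0$, $12\xi-2\vartheta$ and $4\xi-\vartheta$. The leading coefficient of $s$ along $\delta_0$ shows that
$$b_0(12\xi-2\vartheta)-b_1(4\xi-\vartheta)$$
is effective. The class $6\xi-\vartheta$ is nef: it is $2\xi$ plus half the diagonal, and has degree zero on the diagonal. The involution $D\mapsto K_C-D$ of $C^{(2)}$ fixes $\vartheta$ and sends $\xi$ to $\vartheta-\xi$. So $5\vartheta-6\xi$ is also nef. Intersecting with it gives $84b_0-24b_1\ge0$, as required.

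For the second inequality, let $\widetilde\Theta$ be the normalization of the closure of $\Theta$ in $\calM_4\cup(\calM_{1,1}\times\calM_{3,1})$. On each branch one theta constant vanishes. Let $\Pi$ be the product of the eighth powers of the other $135$, a section of $540\lambda$ on $\widetilde\Theta$. By Lemma \ref{classes}, its only zero over $\calM_4$ is the hyperelliptic divisor, with order $9\cdot16=144$.

Let $t$ be a local equation of $\delta_1$. The theta constants vanishing on $\Delta_1$ are the $28$ whose characteristics are odd on both components. Fay's degeneration formula \cite[Ch.~III]{Fay} gives for each of them an expansion $c\,t\,\sigma_\eta(p)^2+O(t^2)$, with $c\ne0$. After division by $t$, this function defines twice its branch of $\Theta$. That branch is therefore smooth and meets $\Delta_1$ transversally. So $\widetilde\Theta$ contains $\calM_{1,1}\times\calS$ as a divisor, along which $\Pi$ has order $27\cdot8=216$.

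Let $b$ be the order of $s|_{\widetilde\Theta}$ along this divisor. Exactly ten branches of $\Theta$ pass through a point of $\calM_{1,1}\times Z$: seven of the above kind, and three with even characteristics on both components. All ten must contain the hyperelliptic locus. So the leading coefficient of $s|_{\widetilde\Theta}$ vanishes to order at least $\mu$ along the hyperelliptic divisor of $\calS$, and Lemma \ref{bitangent} gives $9\mu\le a+\frac72b$.

Suppose that $4a<15\mu$. Then $b>\frac32\mu$. The quotient $s^{144}/\Pi^\mu$ has negative weight, and is regular on $\widetilde\Theta$ both over $\calM_4$ and at the generic point of $\calM_{1,1}\times\calS$. Apart from the products of an elliptic curve and an abelian threefold, the Satake boundary has dimension at most $6$. Thus the quotient is regular in codimension one on the normalized Satake closure of $\Theta$, which has dimension $8$. This is impossible, since $\lambda$ is ample there.
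\end{proof}

\subsection{The bound for three divisors}
\begin{theorem}\label{polebound}
Let $F\ne0$ be a form of weight $k$, holomorphic at the general points of at least one of $\calH_n$, $\calH_v$, $\calH_h$. Then $k\ge0$, and all poles of $F$ have order at most $k$.
\end{theorem}
\begin{proof}
Let $q_n,q_v,q_h$ be the orders of vanishing of $F$. If $q_n\ge0$, apply Lemma \ref{koecher}.

In general, after replacing $F$ by a power, three times its zero divisor on $M_4\setminus\Theta$ is cut out by a section $s$ as above that does not vanish on $\Theta$. By \eqref{dict},
$$a=9k-51q_v,\qquad b_0=k+q_n-6q_v,\qquad \mu=k+q_h-15q_v .$$
If $q_v\ge0$, the result follows from $a,b_0,\mu\ge0$. The inequalities of Proposition \ref{mult} read
$$14(k+q_n)\ge9q_h,\qquad 7(k+q_v)\ge5q_h .$$
These settle the remaining case, in which $q_h\ge0$ and $q_v<0$.
\end{proof}

\begin{corollary}\label{cones}
The classes $H_n,H_v,H_h$ form a basis of the rational class group of $X^*$, and they generate its effective cone. The movable cone is generated by the six classes $D(x,y,z)$ with $x,y,z\in\{0,1\}$ not all equal.
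\end{corollary}
\begin{proof}
The three classes span, since the rational class group of $M_4$ is generated by $\lambda$, and $\Theta=34\lambda$. By Theorem \ref{polebound}, a nonconstant form of weight zero has poles along all three divisors. Applied to a unit and its inverse, this shows that the classes are independent. Applied to an equation for a multiple of any other prime divisor $G$, it shows that $G$ is a positive combination of them.

By \eqref{borcherds}, we may then write $G=kD(x,y,z)$ with $k>0$, $x,y,z\ge0$ and $xyz=0$. Theorem \ref{polebound} gives $x,y,z\le1$. Conversely, such a class has no fixed divisor. Indeed, for $k$ large and divisible by $6$, the Poincar\'e series over a full $\Gamma$-orbit has a pole of order exactly $k$ along one of the three divisors and no other pole. Multiplying its powers by holomorphic forms realizes every ratio in $[0,1]$. Finally, by \eqref{borcherds}, the class $\ell$ is a positive combination of $\ell+D_n$, $\ell+D_v$ and $\ell+D_h$.
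\end{proof}

\section{Poles along the nodal arrangement}\label{sectnodal}
By \eqref{dict} and the extension of sections used above, $R(x,0,1)$ is the section ring of $9\lambda-(1-x)\delta_0$ on $\Mb$, for $0\le x\le1$. We study this line first and then move away from it.

\subsection{Two semiample divisors on $\Mb$}
According to Faber \cite{Fab}, the class $a\lambda-\sum b_i\delta_i$ is nef on $\Mb$ if and only if
\begin{equation}\label{nef}
a-12b_0+b_1\ge0,\qquad 2b_0\ge b_1,b_2\ge0,\qquad 4b_1\ge3b_2 .
\end{equation}
The first inequality comes from pencils of elliptic tails. These cover $\Delta_1$, so every section of $a\lambda-b_0\delta_0$ vanishes along $\delta_1$ to order at least $12b_0-a$.

\begin{lemma}\label{semiample}
The classes $N_{10}=10\lambda-\delta_0-2\delta_1$ and $N_{12}=12\lambda-\delta_0$ are semiample. The morphism defined by $N_{10}$ contracts $\Delta_2$ to a point.
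\end{lemma}
\begin{proof}
Consider the perfect cone compactification of the moduli space of principally polarized abelian fourfolds, with boundary class $D$. Its nef cone is spanned by $\lambda$ and $12\lambda-D$ \cite{HS}. It is locally a finite quotient of a toric variety, and its canonical class $5\lambda-D$ is $\bQ$-Cartier, so it is klt. The base point free theorem shows that $12\lambda-D$ is semiample. The Torelli map extends to $\Mb$ \cite{AB} and pulls this class back to $N_{12}$.

The class $N_{10}$ is nef by \eqref{nef}. It is trivial on $\Delta_2$, by the relation $10\lambda=\delta_0+2\delta_1$ in genus two. Let $\Sigma_0$ be the set of $100$ characteristics that are sums of two even characteristics of genus two, and put
$$\chi=\sum_{\Sigma}\prod_{m\in\Sigma}\theta_m^8 ,$$
where $\Sigma$ runs over the $\mathrm{Sp}_8(\bZ)$-orbit of $\Sigma_0$. This is a Siegel modular form of weight $400$. At a general product of two abelian surfaces, only the term of $\Sigma_0$ is nonzero.

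Regard characteristics as quadratic forms on $\mathbb F_2^8$. Along the boundary component with vanishing cycle $v$, the form $\theta_m^8$ has order $1$ if $m(v)=1$ and order $0$ otherwise. Four of the ten even forms on $\mathbb F_2^4$ take the value $1$ on a given nonzero vector. So each term of $\chi$ has order $40$ or $48$. Hence $\chi$ gives a section of $40N_{10}$ that does not vanish identically on $\Delta_2$, and therefore vanishes nowhere on $\Delta_2$.

We now use the base point free theorem of Ambro and Fujino \cite[Thm.~13.1]{Fuj}. It says that a nef Cartier divisor $N$ is semiample if, for some effective $B$ and some $c>0$, the class $cN-K-B$ is ample and all large multiples of $N$ are generated on the non-lc subscheme of $B$. Here $K_{\Mb}=13\lambda-2\delta_0-3\delta_1-2\delta_2$. Taking $B=\frac23\delta_0+\frac16\delta_1+\frac{13}6\delta_2$, we get
$$\tfrac32N_{10}-K_{\Mb}-B=\tfrac16(12\lambda-\delta),$$
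which is ample \cite{CH}. The pair is klt outside $\Delta_2$, and $\chi$ trivializes a multiple of $N_{10}$ near $\Delta_2$. So the theorem applies.
\end{proof}

\subsection{From the GIT quotient to the Satake compactification}
Let $\Mb(\alpha)$ be the model defined by $13\lambda-(2-\alpha)\delta$. By \cite[Thm.~1.1]{ADLW} it is constant for $\frac59<\alpha\le\frac{19}{29}$; call this space $\Mb^+$. It has a small morphism to $\Mb(\frac59)=\MG$.

\begin{proposition}\label{satake}
The ring $R(x,0,1)$ is finitely generated for all $x\ge0$. The model $X(x,0,1)$ is
\begin{itemize}
\item[i)] $\Mb^+$, for $0<x<\frac1{10}$;
\item[ii)] a contraction of the space of pseudostable curves with exceptional locus $\Delta_2$, independent of $x$, for $\frac1{10}<x<\frac14$;
\item[iii)] the perfect cone compactification of $M_4$, for $\frac14<x<1$;
\item[iv)] the Satake compactification of $M_4$, for $x\ge1$.
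\end{itemize}
There is a morphism from $\Mb^+$ to $Y=X(\frac1{10},0,1)$.
\end{proposition}
\begin{proof}
For $x\ge1$ we obtain the section ring of $\lambda$, by Theorem \ref{polebound}. For $x<1$ put $s=9/(1-x)$, so that the divisor is proportional to $s\lambda-\delta_0$. If $s\ge12$, it is semiample, and if $s>12$ it is pulled back from an ample class on the perfect cone compactification.

If $10\le s\le12$, removing the fixed part $(12-s)\delta_1$ leaves a convex combination of $N_{10}$ and $N_{12}$. This is semiample, and the contracted curves are the same for all $10<s<12$. For $s=11$ it equals $(11\lambda-\delta)+\delta_2$, and $11\lambda-\delta$ defines the morphism to the space of pseudostable curves \cite{HH1}. Our class is trivial on elliptic tails, and on the curves in $\Delta_2$ along which a point of attachment moves. This gives (ii).

It remains to descend the morphism $\Mb\to Y$ through the Hassett--Keel program. The class $N_{10}-\delta_2$ defines $\Mb\to\Mb(\frac7{10})$ \cite{HH2}. It is the average of the nef classes $N_{10}$ and $N_{10}-2\delta_2$, so $\Mb(\frac7{10})$ maps to $Y$. The next two contractions occur at $\alpha=\frac23$ and $\alpha=\frac{19}{29}$. Their exceptional loci lie in the transform of $\Delta_2$, by \cite{HL} and \cite[Thm.~1.1]{ADLW}. Since $\Delta_2$ maps to a point of $Y$, both steps take place over $Y$.

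Thus $9\lambda-\delta_0$ and $10\lambda-\delta_0$ are semiample on $\Mb^+$. Some class strictly between them is ample, so all are. This gives (i).
\end{proof}

\subsection{A small modification of Kondo's space}
Let $X^+$ be the normalization of the graph of $\widehat M_4\dashrightarrow Y$.

\begin{proposition}\label{triangle}
The morphism $X^+\to X^*$ is small. For $10x\le z\le1$, the class $D(x,0,z)$ is semiample on $X^+$, and it is ample if $0<10x<z<1$.
\end{proposition}
\begin{proof}
Suppose that $G\subset X^+$ is a prime divisor exceptional over $\widehat M_4$. Over the complement of $\widehat H_h$, the space $X^+$ is dominated by $\Mb^+$, which is small over $\MG$. So the center of $G$ lies in $\widehat H_h$. The fibers of $X^+\to\widehat M_4$ map finitely into images of fibers of $\Mb^+\to\MG$, so they have dimension at most $7$. Hence the center is not a point. As $\widehat H_h\setminus X$ is finite, the center meets $X$.

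In the cover $X'$ of \S\ref{cover}, blow up all flats of $\calH_n\cup\calH_v$ in order of increasing dimension, obtaining $X''$. By Lemma \ref{flats}(ii), near a point of $\calH_h$ this construction is a product with the line normal to $\calH_h$. So the preimage of the whole discriminant has normal crossings, and no exceptional divisor has its center in $\calH_h$.

Over the complement of the discriminant, the fixed curves of the covering automorphisms of Kondo's $K3$ surfaces form a family of smooth curves. The moduli map of such a family extends across a normal crossings divisor to a morphism to the coarse space $\Mb$ \cite{dJO,Cau}. Thus $X''$ maps properly onto the part of $X^+$ over $X$. Some exceptional divisor of $X''$ must then dominate $G$, a contradiction.

Consequently, the semiample classes pulled back to $X^+$ from $X^*$, $\MG$ and $Y$ are the movable classes $\ell$, $D(0,0,1)$ and $D(\frac1{10},0,1)$. The map from $X^+$ to the product of these three spaces is finite. The result follows from
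$$D(x,0,z)=(1-z)\,\ell+(z-10x)\,D(0,0,1)+10x\,D(\tfrac1{10},0,1).$$
\end{proof}

\begin{proposition}\label{adjoint}
The ring $R(x,y,z)$ is finitely generated if $z<1$ and
\begin{equation}\label{region}
\max(30x+3y,\ 13y)<1+2z .
\end{equation}
\end{proposition}
\begin{proof}
At a general hyperelliptic curve, $M_4$ has a transversal $A_1$ singularity. So $K_{X^*}=13\lambda-2\delta_0$. With $B_0=\frac23H_n+\frac12H_v+\frac56H_h$ we get $K_{X^*}+B_0=10\ell$, which shows that $B_0$ is the whole branch divisor of the ball quotient. The pair $(X^*,B_0)$ is log canonical, and klt away from the cusps (cf.\ \cite{Mum}). All cusps lie on $H_n$, since the GIT boundary consists of singular curves.

Subtracting from $B_0$ a small multiple of the $\bQ$-Cartier divisor in \eqref{borcherds} thus gives a klt pair. Its transform on $X^+$ is klt, so $X^+$ has a small $\bQ$-factorialization \cite{BCHM}. On that variety, $B=\alpha H_n+\beta H_v$ is a klt boundary whenever $0\le\alpha<\frac23$ and $0\le\beta<\frac12$. The class $10\lambda-\delta_0$ is semiample there, by Proposition \ref{triangle}. By \cite[Cor.~1.1.2]{BCHM}, for rational $\alpha,\beta$ and $c\ge0$ the section ring of
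$$K+B+c(10\lambda-\delta_0)=(13+34\beta+10c)\lambda-(2-\alpha+4\beta+c)\delta_0-10\beta e$$
is finitely generated.

Scale these classes to the form $9\lambda-u\delta_0-we$. They cover the rational points in the interior of the quadrilateral with vertices
$$(u,w)=(\tfrac9{10},0),\quad(1,\tfrac32),\quad(\tfrac65,\tfrac32),\quad(\tfrac{18}{13},0).$$
By \eqref{dict}, the class $D(x,y,z)$ always has $u<\frac65$, and it has $w>0$ when $z<1$. The remaining conditions $2w<3(10u-9)$ and $2w<3$ are those in \eqref{region}.
\end{proof}

\section{The comparison of the models}\label{sectmain}
We now assemble the preceding results and relate them to the known compactifications.

\subsection{The main result}
Let $W$ be the quotient of $W'$ by $\Gamma/\Gamma'$. It is the orbifold blow-up of the toroidal compactification of $X$ along the flats of $\calH_v\cup\calH_h$. We keep the notation $E_L$ for the image of that divisor in $W$.

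\begin{theorem}\label{main}
Let $x,y,z\ge0$ be rational numbers with $xyz=0$. Then $R(x,y,z)$ does not change when a parameter greater than $1$ is replaced by $1$. Moreover:
\begin{itemize}
\item[(1)] For all $y,z$, the ring $R(0,y,z)$ is finitely generated, and there is a diagram
$$\xymatrix{&W\ar[ld]\ar[rd]&\\ X(0,y,z)\ar@{-->}[rr]&&X^*}$$
in which the solid arrows are birational morphisms. A flat $L$ of type $(i,j)$ has $a_L=n_iy+jz$, and the following hold.
\begin{itemize}
\item[i)] The largest open subset of $X$ on which $X\dashrightarrow X(0,y,z)$ is an open embedding is the complement of the flats with $a_L\ge1$.
\item[ii)] If $a_L=1$, then $E_L$ maps to a point. If $a_L>1$ and $y,z>0$, its image has dimension $i+j-1$.
\item[iii)] The model depends only on the cell containing $(y,z)$ in the subdivision of the quadrant by the lines \eqref{walls}. It maps to the model of every cell in the closure of that cell. The fourteen chambers give distinct birational models.
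\end{itemize}
\item[(2)] The ring $R(x,0,z)$ is finitely generated for $z\ge\min(1,10x)$. For $0<10x<z<1$ the model is the small modification $X^+$ of $X^*$. For $z\ge1$ the models are those of Proposition \ref{satake}.
\item[(3)] The ring $R(x,y,z)$ is also finitely generated when \eqref{region} holds.
\end{itemize}
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{polebound}. In (1), finite generation and the morphism from $W$ follow from Proposition \ref{zariski}. By Proposition \ref{embed}, the map is an open embedding off the flats with $a_L\ge1$.

Let $a_L\ge1$, and work on $W'$. The restriction to $E_L$ of a section of $kP(y,z)$ is its term of degree $-k$ in the normal variables. By Lemma \ref{koecher}, this term depends only on those variables. So the map on $E_L$ factors through $\bP(V_L^\perp)$, and its image has dimension at most $i+j-1\le3$. Since $\dim L\ge5$, the map is not an open embedding at any point of $L$. This completes (i).

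The term in question is a polynomial divided by $\prod_{H\supset L}\langle\ ,r_H\rangle^{ka_H}$, where $r_H$ is normal to $H$. If $a_L=1$ the polynomial is constant, and $E_L$ maps to a point. Now let $a_L>1$ and $y,z>0$. Products of Poincar\'e series realize the terms $\prod\langle\ ,r_H\rangle^{-kt_H}$ for all rational $t$ with $0\le t_H\le a_H$ and $\sum t_H=1$. This polytope has interior points in the hyperplane $\sum t_H=1$. So the ratios of these terms include a power of every $\langle\ ,r_H\rangle/\langle\ ,r_{H'}\rangle$, and the map on $\bP(V_L^\perp)$ is generically finite. This proves (ii).

By Lemma \ref{flats}(i), the equations $a_L=1$ are precisely \eqref{walls}. On the closure of a cell, $P(y,z)$ is nef and depends affinely on $(y,z)$. A curve on which it has degree zero at one point of the cell therefore has degree zero on the whole closure. This gives the first two claims of (iii). The lines $y=\frac19,\frac13,1$ cut the quadrant into four strips, containing $5$, $4$, $3$ and $2$ chambers. Different chambers give different open sets in (i).

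Part (2) is Propositions \ref{satake} and \ref{triangle}. Part (3) is Proposition \ref{adjoint} for $z<1$, and follows from (1) and (2) for $z\ge1$.
\end{proof}

\subsection{The GIT and K-moduli walls}
On the axis $y=0$ of the quadrant, part (1) gives three spaces: $X^*$ for $z=0$, the normalized graph $\widehat M_4$ for $0<z<1$, and $\MG$ for $z\ge1$. This is the diagram of \cite[Thm.~6.2]{CJL1}.

For $z\ge1$, formula \eqref{dict} identifies $X(0,y,z)$ with the GIT model $\Mb(\alpha)$ of \cite{CJL2}, where $\alpha=(5+24y)/(9+51y)$. By \cite[Thm.~1.2]{ADLLZ}, the K-moduli space of pairs $(\bP^1\times\bP^1,cC)$ is $X(0,y,8y)$, where $c=2/(3+9y)$. Solving $a_L=1$ in these two families gives the following values.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|ccccccc}
a_L& y&3y&9y&z&y+z&3y+z&9y+z\\ \hline
\dim L&8&7&6&8&7&6&5\\
\text{dimension of the replacement}&0&1&2&0&1&2&3\\
\alpha&\frac{29}{60}&\frac12&\frac{23}{44}&&&&\\
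c&\frac16&\frac13&\frac12&\frac{16}{33}&\frac12&\frac{11}{21}&\frac{17}{30}
\end{array}
$$
These agree with the walls of \cite{CJL2}, and with the walls and dimensions in \cite[Table~1]{ADLLZ}. The K-moduli wall $c=\frac12$ has two centers because the ray $z=8y$ passes through the intersection of the lines $9y=1$ and $y+z=1$.

The rule $a_L=1$ does not extend to the nodal arrangement. The flats given by an additional summand $A_2$, $D_4$, $E_6$ or $E_8$ lie on $1$, $4$, $12$ or $40$ hyperplanes of $\calH_n$. On the line $(x,0,1)$, the rule would thus predict walls at $x=1,\frac14,\frac1{12},\frac1{40}$, among others. By Proposition \ref{satake}, the first two occur, while the only other wall is at $x=\frac1{10}$.

\end{document}
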